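\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb C}
\def\ZZ{\mathcal{Z}}
\def\hE{{}^hE}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\Fl}{Fl}

\begin{document}

\title[Coordinate rings of Hessenberg varieties via one recurrence]{Coordinate rings of regular nilpotent Hessenberg varieties via one recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peterson identified the quantum cohomology ring of the flag variety with the coordinate ring of an affine chart of the Peterson variety.
Horiguchi and Shirato extended the resulting presentation to all regular nilpotent Hessenberg schemes in type $A$, using determinantal identities, regular sequences and Hilbert series.
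We prove their theorem in about one page, directly from the definitions.
The columns of a lower unipotent matrix, read as monic polynomials, satisfy a recurrence, and the two rings in the theorem come from solving this recurrence for its coefficients and for its terms.
The same recurrence shows that, for $h=(m,n,\ldots,n)$ with $1<m<n$, the chart is the product of an affine space and a hypersurface singularity of type $A_{n-1}$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{section:introduction}

Hessenberg varieties, which originate in work of De Mari, Procesi and Shayman \cite{dMPS,dMS}, are cut out of the flag variety $\Fl(\C^n)$ by incidence conditions involving a linear operator.
One of them, the Peterson variety, has an affine chart whose coordinate ring is the quantum cohomology ring of $\Fl(\C^n)$.
This is a theorem of Peterson (see \cite{Kos96,Rie}).
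Generators and relations for that ring are known from \cite{CF,GK}, and Horiguchi and Shirato \cite{HS} found a presentation of the same kind for every regular nilpotent Hessenberg variety in type $A$.
This note gives a short proof of their theorem.

Write $[n]=\{1,\ldots,n\}$.
Let $N$ be the $n\times n$ Jordan block given on the standard basis by $Ne_1=0$ and $Ne_i=e_{i-1}$ for $i>1$.
Let $h:[n]\to[n]$ be a \emph{Hessenberg function}, which means that $h$ is nondecreasing and $h(j)\geq j$ for all $j$.
It is \emph{indecomposable} if $h(j)>j$ for all $j<n$.
The associated \emph{regular nilpotent Hessenberg variety} is
\[
\Hess(N,h)=\{V_\bullet\in\Fl(\C^n)\mid NV_j\subset V_{h(j)}\ \text{for all}\ j\in[n]\}.
\]
The open opposite Schubert cell $\Omega_e^\circ$ is parametrized by the lower unipotent matrices $g$, the first $j$ columns of $g$ spanning $V_j$.
Denote the entries of $g$ below the diagonal by $x_{ij}$.
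Then $\Hess(N,h)\cap\Omega_e^\circ$ is the variety underlying the possibly nonreduced scheme $\ZZ(N,h)_e=\Spec A_h$, where
\[
A_h\coloneqq\C[x_{ij}\mid 1\leq j<i\leq n]\big/\big((g^{-1}Ng)_{ij}\mid i>h(j)\big).
\]

Now take variables $x_1,\ldots,x_n$ and $q_{rs}$ $(1\leq r<s\leq n)$.
For $s\in[n]$, define the matrix $M_s$ and the polynomials $E_k^{(s)}$ by
\begin{equation}\label{eq:E}
M_s=\begin{pmatrix}
x_1&q_{12}&\cdots&q_{1s}\\
-1&x_2&\ddots&\vdots\\
&\ddots&\ddots&q_{s-1\,s}\\
0&&-1&x_s
\end{pmatrix},
\qquad
\det(tI_s+M_s)=\sum_{k=0}^sE_k^{(s)}t^{s-k}.
\end{equation}
Substituting $t=-\lambda$ shows that these are the $q_{rs}$-quantized elementary symmetric polynomials of \cite{HS}.
Let $\hE_k^{(s)}$ be the result of replacing by $0$, in $E_k^{(s)}$, all the variables $q$ indexed by the set
\[
K_h\coloneqq\{(r,s)\mid 2\leq s\leq n,\ 1\leq r\leq n-h(n+1-s)\},
\]
and put
\[
Q_h\coloneqq\frac{\C[x_1,\ldots,x_n,q_{rs}\mid 2\leq s\leq n,\ n-h(n+1-s)<r<s]}{(\hE_1^{(n)},\ldots,\hE_n^{(n)})}.
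\]

\begin{theorem}[{\cite[Theorem~1.1]{HS}}]\label{theorem:intro_main}
For every Hessenberg function $h$, the $\C$-algebras $A_h=\Gamma(\ZZ(N,h)_e,\mathcal O_{\ZZ(N,h)_e})$ and $Q_h$ are isomorphic.
\end{theorem}

For $h=(2,3,\ldots,n,n)$ the ring $Q_h$ is the quantum cohomology ring of $\Fl(\C^n)$ as presented in \cite{CF,GK}, and for $h=(1,2,\ldots,n)$ it is the ordinary cohomology ring.
We prove the theorem in the precise form obtained in \cite{HS}, including the explicit map, its inverse and the grading (Theorem~\ref{theorem:main}).

The proof in \cite{HS} has two halves.
For surjectivity, the entries $(g^{-1}Ng)_{ij}$ and the variables $q_{rs}$ are both written as determinants, which are then matched by column operations.
For injectivity, both ideals are shown to be generated by homogeneous regular sequences, and the two Hilbert series are computed and compared.
Horiguchi has since applied the theorem to regular semisimple Hessenberg varieties \cite{Hor25}, and has obtained a dual form over $\mathbb Z$ with the help of an involution \cite{Hor26}.

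We replace both halves by one observation.
Read the columns of $g$ as monic polynomials $p_{n-1},\ldots,p_0$ in $t$, put $p_n=t^n$, and consider the equations
\[
p_s=(t+x_s)p_{s-1}+\sum_{r<s}q_{rs}p_{r-1}\qquad(s\in[n]).
\]
Solved for the coefficients, they say that the $x_s$ and $q_{rs}$ are entries of $-g^{-1}Ng$.
Solved for the polynomials, they say that $p_s=\det(tI_s+M_s)$.
So one ideal has two sets of generators, and the theorem follows.
Injectivity and surjectivity need no separate arguments, and the only computation with determinants is one cofactor expansion.

The linear algebra involved is classical.
The matrix of multiplication by $t$ in a basis of polynomials of increasing degrees is the \emph{confederate matrix} of Maroulas and Barnett \cite{MB}.
The cofactor expansion is the usual one for Hessenberg determinants, and it also appears in \cite[Section~4]{HS}.
Kostant and Wallach \cite[Theorem~2.3]{KW} combine this expansion with a triangularity argument to show that the coefficients of the characteristic polynomials of $M_1,\ldots,M_n$ are coordinates on the space of matrices $M_n$.
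The relation between the unipotent group and the nilpotent matrices of this shape is an instance of Kostant's slice theorem \cite{Kos78}.
Closest to our setting is Rietsch's proof of Peterson's theorem \cite[Section~4]{Rie}, which also passes through nilpotent Hessenberg matrices and the characteristic polynomials of their leading blocks, and which gives the formula for the isomorphism in the Peterson case.
We use none of these results.
Our contribution is to show that the recurrence by itself proves the whole theorem, for all $h$ at once and with the scheme structure.

The recurrence also shortens the applications in \cite[Sections~8--10]{HS}.

\begin{theorem}\label{theorem:intro_singular}
Let $h_m=(m,n,\ldots,n)$ with $2\leq m\leq n-1$. Then
\[
\Hess(N,h_m)\cap\Omega_e^\circ\cong\{Z^n=X_2Y_2+\cdots+X_mY_m\}\times\C^{\binom{n-1}{2}-(m-1)},
\]
where the first factor is a hypersurface in $\C^{2m-1}$.
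The singular locus is defined in $\Omega_e^\circ$ by $x_{21}=\cdots=x_{n1}=0$ and $x_{n2}=\cdots=x_{nm}=0$.
\end{theorem}

The description of the singular locus, and the product decomposition for $m=2$, are due to \cite{HS}.

We solve the recurrence for its coefficients in Section~\ref{section:Hess} and for its terms in Section~\ref{section:main}, where the precise theorem is stated.
Section~\ref{section:proof} compares the two solutions.
Theorem~\ref{theorem:intro_singular} is proved in Section~\ref{section:singular}.
To pass from the scheme to the variety for indecomposable $h$, the paper \cite{HS} quotes a reducedness result from \cite{ADGH}.
Theorem~\ref{theorem:intro_main} does not need that result, but we derive it from the recurrence in Appendix~\ref{section:reduced} for completeness.

\section{Regular nilpotent Hessenberg varieties}
\label{section:Hess}

We begin by interpreting the defining equations of $\ZZ(N,h)_e$ in terms of polynomials in one variable.
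Let $R$ be a commutative ring and $g=(g_{ij})$ a lower unipotent $n\times n$ matrix over $R$.
Define $p_0,\ldots,p_n\in R[t]$ by
\begin{equation}\label{eq:p}
p_{n-j}\coloneqq\sum_{i=j}^ng_{ij}t^{n-i}\quad(j\in[n]),\qquad p_n\coloneqq t^n.
\end{equation}
Each $p_s$ is monic of degree $s$; in particular $p_0=1$.
For a family $c=(c_{rs})_{1\leq r\leq s\leq n}$ of elements of $R$, consider the condition
\begin{equation}\label{eq:rec}
p_s=tp_{s-1}+\sum_{r=1}^sc_{rs}\,p_{r-1}\qquad\text{for all}\ s\in[n].
\end{equation}

\begin{lemma}\label{lemma:coefficients}
The pair $(g,c)$ satisfies \eqref{eq:rec} if and only if
\[
c_{rs}=-(g^{-1}Ng)_{n+1-r,\,n+1-s}\qquad(1\leq r\leq s\leq n).
\]
\end{lemma}

\begin{proof}
The polynomial $p_s-tp_{s-1}$ has degree less than $s$, and the monic polynomials $p_0,\ldots,p_{s-1}$ form an $R$-basis of the polynomials of degree less than $s$.
Hence exactly one family $c$ satisfies \eqref{eq:rec}.

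To compute it, identify $R^n$ with $R[t]/(t^n)$ by $e_i\mapsto t^{n-i}$.
Then $N$ is multiplication by $t$, and the $j$-th column of $g$ is $p_{n-j}$.
Thus $g^{-1}Ng$ is the matrix of multiplication by $t$ in the basis $p_{n-1},\ldots,p_0$, and its $(n+1-r,n+1-s)$ entry is the coefficient of $p_{r-1}$ in $tp_{s-1}$.
For $r\leq s$ this coefficient is $-c_{rs}$ by \eqref{eq:rec}, because $p_s$ is a different basis vector if $s<n$ and is zero if $s=n$.
\end{proof}

\begin{example}
For $n=3$ we have $p_1=t+x_{32}$ and $p_2=t^2+x_{21}t+x_{31}$.
The case $s=3$ of \eqref{eq:rec} is
\[
t^3=(t-x_{21})p_2+(x_{21}^2-x_{31})p_1+(x_{21}x_{31}+x_{31}x_{32}-x_{21}^2x_{32})p_0.
\]
The coefficient of $p_0$ is $-(g^{-1}Ng)_{31}$, which defines the Peterson variety in $\Omega_e^\circ$.
\end{example}

\section{The main theorem}
\label{section:main}

We now solve \eqref{eq:rec} for $g$.
From here on we write $q_{ss}\coloneqq x_s$, and we denote by $E_k^{(s)}(c)$ the value of $E_k^{(s)}$ at $q=c$.

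\begin{lemma}\label{lemma:terms}
The pair $(g,c)$ satisfies \eqref{eq:rec} if and only if
\[
g_{ij}=E_{i-j}^{(n-j)}(c)\quad(1\leq j<i\leq n)\qquad\text{and}\qquad E_k^{(n)}(c)=0\quad(k\in[n]).
\]
\end{lemma}

\begin{proof}
Put $D_s=\det(tI_s+M_s)$ and $D_0=1$.
Deleting row $r$ and column $s$ from $tI_s+M_s$ leaves a block upper triangular matrix.
Its diagonal blocks are $tI_{r-1}+M_{r-1}$ and an upper triangular matrix of size $s-r$ with diagonal entries $-1$.
So the $(r,s)$ cofactor is $D_{r-1}$, and expanding along the last column gives
\begin{equation}\label{eq:D}
D_s=tD_{s-1}+\sum_{r=1}^sq_{rs}D_{r-1}.
\end{equation}
Since $p_0=D_0$, condition \eqref{eq:rec} holds if and only if $p_s=D_s|_{q=c}$ for all $s\in[n]$.
Now compare the coefficients in \eqref{eq:E} and \eqref{eq:p}.
\end{proof}

Here is the precise form of Theorem~\ref{theorem:intro_main}.
As in \cite{HS}, we use the degrees $\deg x_{ij}=2(i-j)$ and $\deg q_{rs}=2(s-r+1)$ for $r\leq s$.

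\begin{theorem}\label{theorem:main}
For every Hessenberg function $h$, the assignment $x_{ij}\mapsto\hE_{i-j}^{(n-j)}$ defines an isomorphism of graded $\C$-algebras $A_h\to Q_h$.
Its inverse is given by
\[
q_{rs}\mapsto-(g^{-1}Ng)_{n+1-r,\,n+1-s}\qquad(r\leq s,\ (r,s)\notin K_h).
\]
If $h$ is indecomposable, this is an isomorphism $\C[\Hess(N,h)\cap\Omega_e^\circ]\cong Q_h$.
\end{theorem}

\section{Proof of Theorem~\ref{theorem:main}}
\label{section:proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $S$ be the polynomial ring over $\C$ in all the variables $x_{ij}$ $(j<i)$ and $q_{rs}$ $(r\leq s)$, and let $g$ be the lower unipotent matrix with entries $x_{ij}$.
Consider the ideals
\begin{align*}
I&=\big(q_{rs}+(g^{-1}Ng)_{n+1-r,\,n+1-s}\mid r\leq s\big),\\
J&=\big(x_{ij}-E_{i-j}^{(n-j)}\mid j<i\big)+\big(E_1^{(n)},\ldots,E_n^{(n)}\big).
\end{align*}
By Lemmas~\ref{lemma:coefficients} and \ref{lemma:terms}, the generators of $I$ vanish in a quotient $R$ of $S$ if and only if those of $J$ do.
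Taking $R=S/I$ and $R=S/J$ gives $I=J$.
Eliminating the $q_{rs}$ from $S/I$ and the $x_{ij}$ from $S/J$, we obtain
\begin{equation}\label{eq:iso}
\C[x_{ij}\mid j<i]\;\cong\;S/I\;=\;S/J\;\cong\;\C[q_{rs}\mid r\leq s]/(E_1^{(n)},\ldots,E_n^{(n)}).
\end{equation}
This isomorphism sends $x_{ij}$ to $E_{i-j}^{(n-j)}$.
For $i\geq j$ it sends $(g^{-1}Ng)_{ij}$ to $-q_{rs}$, where $r=n+1-i$ and $s=n+1-j$.
Since $i>h(j)$ is equivalent to $(r,s)\in K_h$, it induces an isomorphism $A_h\cong Q_h$ given by the stated formulas.
This proves Theorem~\ref{theorem:intro_main}.

With $\deg t=2$, induction in \eqref{eq:D} shows that $D_s$ is homogeneous of degree $2s$, so $E_k^{(s)}$ is homogeneous of degree $2k$.
Hence \eqref{eq:iso} is graded, and so is the induced isomorphism.
Finally, if $h$ is indecomposable, then $A_h$ is reduced (\cite[Proposition~3.6]{ADGH}, or Proposition~\ref{proposition:reduced} below), so it is the coordinate ring of $\Hess(N,h)\cap\Omega_e^\circ$.
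\end{proof}

\begin{remark}
The proof of $A_h\cong Q_h$ is valid with any commutative ring in place of $\C$.
Also, the coefficient of $t^{s-1}$ in \eqref{eq:rec} shows that the inverse sends $x_s$ to $x_{n-s+1,\,n-s}-x_{n-s+2,\,n-s+1}$, where a term with an index outside $[n]$ is $0$.
This is the expression used in \cite{HS}.
\end{remark}

\begin{remark}\label{remark:points}
By Lemma~\ref{lemma:coefficients}, a point of $\ZZ(N,h)_e$ with values in a $\C$-algebra $R$ is the same as a solution of \eqref{eq:rec} over $R$ in which each $p_s$ is monic of degree $s$, $p_n=t^n$, and $c_{rs}=0$ for $(r,s)\in K_h$.
The value of $q_{rs}$ at this point is $c_{rs}$.
\end{remark}

\section{Singular locus of $\Hess(N,h_m)\cap\Omega_e^\circ$}
\label{section:singular}

For $h_m=(m,n,\ldots,n)$ we have $K_{h_m}=\{(r,n)\mid 1\leq r\leq n-m\}$, so only the last equation of \eqref{eq:rec} imposes a condition on $g$.

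\begin{proof}[Proof of Theorem~\ref{theorem:intro_singular}]
Put $Z=-c_{nn}$ and $X_j=c_{n+1-j,\,n}$.
By Remark~\ref{remark:points}, an $R$-valued point of $\ZZ(N,h_m)_e$ consists of monic polynomials $p_1,\ldots,p_{n-1}$ with $\deg p_s=s$ and elements $Z,X_2,\ldots,X_m\in R$ such that
\begin{equation}\label{eq:hm}
t^n-\sum_{j=2}^mX_jp_{n-j}=(t-Z)p_{n-1}.
\end{equation}
Fix all these data except $p_{n-1}$, and put $Y_j=p_{n-j}(Z)$ for $2\leq j\leq m$.
The left side of \eqref{eq:hm} is monic of degree $n$.
By division by $t-Z$, a solution $p_{n-1}$ exists if and only if $Z^n=\sum_jX_jY_j$, and it is then unique and monic of degree $n-1$.

The polynomials $p_1,\ldots,p_{n-2}$ have $\binom{n-1}{2}$ free coefficients.
Since $m<n$, these include the constant terms $x_{nj}$ of $p_{n-j}$ for $2\leq j\leq m$.
The difference $Y_j-x_{nj}$ involves only $Z$ and the other coefficients of $p_{n-j}$, so we may use $Y_j$ as a coordinate in place of $x_{nj}$.
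This gives the product decomposition for the scheme $\ZZ(N,h_m)_e$.

The polynomial $Z^n-\sum_jX_jY_j$ is irreducible, since it has degree one in $X_2$ with coprime coefficients.
So the scheme is reduced, and its singular locus is given by the vanishing of $Z$ and of all $X_j$ and $Y_j$.
By \eqref{eq:hm} and the linear independence of the $p_s$, we have $Z=X_2=\cdots=X_m=0$ if and only if $p_{n-1}=t^{n-1}$, that is, $x_{21}=\cdots=x_{n1}=0$.
Every $g$ with this first column lies in $\Hess(N,h_m)$, and for such $g$ we have $Y_j=p_{n-j}(0)=x_{nj}$.
\end{proof}

\appendix

\section{Reducedness of $\ZZ(N,h)_e$}
\label{section:reduced}

The following result is contained in \cite[Proposition~3.6]{ADGH}.
We deduce it from the isomorphism $A_h\cong Q_h$, whose proof did not use it.
We need one textbook fact (see \cite[Chapter~I, Section~5]{Stan}): in a polynomial ring over $\C$ in $d$ variables of positive degrees, $d$ homogeneous polynomials of positive degrees whose only common zero is the origin form a regular sequence, in any order.

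\begin{proposition}\label{proposition:reduced}
If $h$ is indecomposable, then $A_h\cong Q_h$ is reduced.
\end{proposition}

\begin{proof}
As observed in \cite{HS}, the fact above applies to the $E_k^{(n)}$ $(k\in[n])$ together with the $q_{rs}$ $(r<s)$.
Indeed, at a common zero we have $\prod_s(t+x_s)=t^n$, so every $x_s$ vanishes.
Thus the variables $q_{rs}$ $(r<s)$ that occur in $Q_h$ form a regular sequence in $Q_h$, in any order.
Since $h$ is indecomposable, they include $q_s\coloneqq q_{s\,s+1}$ for all $s\in[n-1]$.

First let $h=(2,3,\ldots,n,n)$.
The $q_s$ are non-zero-divisors, so $Q_h$ embeds in $L=Q_h[q_1^{-1},\ldots,q_{n-1}^{-1}]$.
By Remark~\ref{remark:points}, a homomorphism $L\to R$ is a sequence of monic polynomials $p_n=t^n,p_{n-1},\ldots,p_0$ with $\deg p_s=s$ such that
\[
p_{s+1}=(t+x_{s+1})p_s+q_sp_{s-1}\qquad(s\in[n-1])
\]
for some $x_{s+1}\in R$ and $q_s\in R^\times$.
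This is the Euclidean algorithm.
It says that in the remainder of $p_{s+1}$ modulo $p_s$ the coefficient $q_s$ of $t^{s-1}$ is a unit, and that $p_{s-1}$ is this remainder divided by $q_s$.
So the sequence is determined by $p_{n-1}$, subject only to the successive invertibility of $q_{n-1},\ldots,q_1$.
Therefore $L$ is obtained from $\C[x_{21},\ldots,x_{n1}]$ by successive localizations.
It follows that $L$ and its subring $Q_h$ are reduced.

For a general indecomposable $h$, the ring just treated is obtained from $Q_h$ by factoring out the remaining $q_{rs}$ with $s-r>1$, one at a time.
It therefore suffices to show that a nonnegatively graded ring $T$ is reduced if $T/(q)$ is reduced for some homogeneous non-zero-divisor $q$ of positive degree.
A nilpotent $f\in T$ vanishes in $T/(q)$, so $f=qf'$, and $f'$ is nilpotent because $q$ is a non-zero-divisor.
Repeating this gives $f\in\bigcap_kq^kT=0$.
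\end{proof}

\end{document}
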